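# Global D5/D7 Bound States and Their Dipole Deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasgupta, Guffin, Gwyn and Katz found the supergravity description of wrapped D5/D7 bound states on a local patch. We construct global solutions. They preserve $\mathcal N=1$ supersymmetry and contain twelve localized, fully backreacted seven-branes, with five-branes bound to them on a two-sphere. There is one family for each rational elliptic surface with reduced fibres and each non-zero section that avoids the singular points of the fibres. The flux is known in closed form and the warp factor is positive and bounded. The geometry is complete and asymptotically $AdS_5$, and its D3 charge equals the height of the section. Near a stack of D7 branes we also give the dipole deformations, and the resulting volume of the two-cycle, for any value of the deformation parameter.

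**Contents**

1. Introduction
2. The $\mathcal N=1$ bound-state solution
3. Dipole deformations of the bound states
4. Summary and discussion

## 1. Introduction

Seven-branes supply the fundamental flavors in type IIB duals of $\mathcal N=1$ gauge theories. When a wrapped five-brane lies inside a seven-brane, it can dissolve into worldvolume flux. The backreaction of such bound states was studied in [1]. Using a chain of dualities, the authors obtained a metric that resembles a circle fibration over two tori. They applied two dipole deformations to it and found that the wrapped two-cycle shrinks.

That solution lives on a patch. Its harmonic function changes sign at a finite distance from the branes, and it matches the intended local geometry in a small-angle or delocalized limit. A global metric was left open.

Other approaches each give up part of the problem. Localized D7 branes on the conifold have been treated to first order in $g_sN_f$ [2], or as probes carrying flux [3]. The solutions that are exact in $g_sN_f$ smear the branes [4]. This includes Benini's solution with worldvolume flux [5], which ends at a duality wall. The wrapped five-brane solutions of [6] have no backreacted D7 branes. Localized seven-branes with bound five-branes are known on product geometries with $\mathcal N=2$ supersymmetry [7, 8]. The $AdS_5$ backgrounds with localized seven-branes in [9, 10] have no three-form flux.

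Here we construct $\mathcal N=1$ solutions with all of the following properties:

- The seven-branes are localized, and their backreaction and $SL(2,\mathbb Z)$ monodromies are included exactly.
- They carry quantized five-brane charge on a two-sphere that is rigid inside each of them.
- The geometry is complete, with no Landau pole, and it is singular only on the seven-branes.
- The warp factor is positive and bounded, and no explicit D3 branes are needed.

To our knowledge no earlier $\mathcal N=1$ solution has these properties together. The precise statement is in sec. 2.2. We work in two-derivative supergravity throughout.

Several ingredients are borrowed. The metric is of Calabi's form, used for the conifold without seven-branes in [11]. Encoding the two-form potentials in one holomorphic function is due to Graña and Polchinski [7]. Smoothing a warp factor with normalizable flux goes back to [12], and the cohomology class of a section was studied in [13]. The new step is to combine these on a non-trivial fibration and to solve the resulting equations globally.

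We solve the supersymmetry conditions locally in sec. 2.1. Secs. 2.2 to 2.4 construct the global metric, flux and warp factor, and sec. 2.5 extracts the charges and asymptotics. Sec. 3 treats the dipole deformations, and sec. 4 summarizes.

## 2. The $\mathcal N=1$ bound-state solution

We set $4\pi^2\alpha'=1$ and work in Einstein frame, with

$$ds^2_{10}=h^{-1/2}ds^2_{0123}+h^{1/2}ds_6^2,\qquad \tilde F_5=(1+*)\,dh^{-1}\wedge dx^0\wedge\dots\wedge dx^3,\qquad G_3=F_3-\tau H_3 .\tag{2.1}$$

By [7, sec. 2.2] and [14], this is an $\mathcal N=1$ solution if three conditions hold.

**(a)** The axio-dilaton $\tau$ is holomorphic. The metric $ds_6^2$ is Kähler, and its volume form is a constant multiple of ${\rm Im}\,\tau\; i\Omega\wedge\bar\Omega$. Here $\Omega$ is a nowhere vanishing holomorphic three-form that transforms under $SL(2,\mathbb Z)$ like a period.

**(b)** $F_3$ and $H_3$ are closed, and $G_3$ is of type $(2,1)$ with $J\wedge G_3=0$.

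**(c)** The warp factor is positive and obeys

$$-\Delta_6h=\frac{|G_3|^2}{2\,{\rm Im}\,\tau},\qquad |G_3|^2=\tfrac1{3!}G_{mnp}\bar G^{mnp}.\tag{2.2}$$

### 2.1 Bound states on a patch

Let $u$ be a complex coordinate on the surface $\Sigma_1$ transverse to the seven-branes. Let $v$ be a coordinate on the wrapped cycle $\Sigma_2$, and $w$ a coordinate on a line fibred over both. Take holomorphic functions $\tau(u)$ and $\varpi(u)\neq0$, and put $A=|\varpi|^2\,{\rm Im}\,\tau$. For $\kappa=0$ or $1$ we require

$$\omega_1\equiv i\partial\bar\partial\varphi_1=A\,e^{-\kappa\varphi_1}d^2u,\qquad \omega_2\equiv i\partial\bar\partial\varphi_2=4e^{-\kappa\varphi_2}d^2v,\tag{2.3}$$

where $d^2u=\frac i2du\wedge d\bar u$. For $\kappa=1$ the second equation is solved by the unit sphere, $\varphi_2=2\log(1+|v|^2)$. For $\kappa=0$ it is solved by the flat metric, $\varphi_2=4({\rm Re}\,v)^2$.

Define $\xi=\log|w|^2+\varphi_1+\varphi_2$ and take $J=a_1\omega_1+a_2\omega_2+i\partial\bar\partial F(\xi)$, with constants $a_i>0$. We use the variables

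$$\rho=F',\quad U=2F'',\quad R_i=a_i+\rho,\quad z=\arg w,\quad Dz=dz+{\rm Im}\,\partial(\varphi_1+\varphi_2).$$

Then $dDz=\omega_1+\omega_2$, and

$$J=d\rho\wedge Dz+R_1\omega_1+R_2\omega_2,\qquad ds_6^2=\frac{d\rho^2}{U}+U\,Dz^2+R_1\,ds_1^2+R_2\,ds_2^2 ,\tag{2.4}$$

where $ds_i^2$ is the metric with area form $\omega_i$. With $W=R_1R_2U$, the volume form is

$$\tfrac1{3!}J^3=4We^{-\kappa\xi}\,A\,|w|^{2\kappa-2}\,d^2u\,d^2v\,d^2w .$$

Condition (a) therefore holds, with $\Omega=\varpi\,w^{\kappa-1}du\wedge dv\wedge dw$, when $W\propto e^{\kappa\xi}$. Since $d\rho/d\xi=U/2$, this means

$$\frac{dW}{d\rho}=2\kappa R_1R_2 .\tag{2.5}$$

The local geometry of [1] is a special case. Take $\kappa=0$, constant $\tau$ and $\varpi$, $a_i=1/Q$ and $W=Q^{-2}$. After rescaling the tori, (2.4) becomes $\mathcal C^2d\rho^2+\mathcal C^{-2}Dz^2+\mathcal C(ds_1^2+ds_2^2)$ with $\mathcal C=1+Q\rho$.

We now add the five-branes. Consider the closed real $(1,1)$-form

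$$\chi=-\frac{a_2}{2\pi}\,d\Big(\frac{Dz}{R_2}\Big)=\frac{a_2}{2\pi R_2^2}\big(d\rho\wedge Dz-R_2\omega_2-R_2\omega_1\big).\tag{2.6}$$

Let $\nu(u)$ be any holomorphic function. Write $\nu=\nu_1+\tau\nu_2$ with $\nu_1,\nu_2$ real, and set

$$B_2=\nu_2\,\chi,\qquad C_2=-\nu_1\,\chi,\qquad G_3=-\alpha\wedge\chi,\qquad \alpha=d\nu_1+\tau\,d\nu_2=d\nu-\nu_2\,d\tau .\tag{2.7}$$

The last expression shows that $\alpha$ is of type $(1,0)$, so $G_3$ is of type $(2,1)$. The form $\chi$ is not primitive on the threefold. However, $\alpha\wedge\omega_1=0$ removes the offending terms:

$$J\wedge G_3\ \propto\ \alpha\wedge(d\rho\wedge Dz-R_2\omega_2)\wedge(d\rho\wedge Dz+R_2\omega_2)=0 .$$

Thus (b) holds exactly, even though the fibration is twisted over $\Sigma_1$.

To write (c), introduce the non-negative two-form

$$\beta=d\nu_1\wedge d\nu_2=\frac{i\,\alpha\wedge\bar\alpha}{2\,{\rm Im}\,\tau}=i\partial\bar\partial\,\frac{({\rm Im}\,\nu)^2}{{\rm Im}\,\tau}\equiv\sigma\,\omega_1 .\tag{2.8}$$

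We have $|\alpha|^2=2\sigma\,{\rm Im}\,\tau/R_1$. The first two terms of (2.6) have squared norm $c/R_2^4$, where $c=a_2^2/2\pi^2$. For $h=h(\rho,u)$, multiplying (2.2) by $R_1$ gives

$$(\mathcal L+\Delta_1)\,h=-\frac{c\,\sigma}{R_2^4},\qquad \mathcal L=\frac1{R_2}\,\partial_\rho W\partial_\rho ,\tag{2.9}$$

with $\Delta_1$ the Laplacian on $\Sigma_1$. Only two equations remain: the first of (2.3), and the linear equation (2.9).

From here until sec. 3.2 we take $\kappa=1$ and $\rho\ge0$, with

$$W=2a_1a_2\,\rho+(a_1+a_2)\rho^2+\tfrac23\rho^3 .\tag{2.10}$$

Because $W\propto e^\xi$, the coordinate $\rho$ is an analytic function of $|w|^2e^{\varphi_1+\varphi_2}$ with a simple zero at $w=0$. Hence $J$ and $\rho\,Dz$ extend smoothly over the bolt $\rho=0$. So does

$$2\pi\chi=d(\rho\,Dz/R_2)-\omega_1-\omega_2 .$$

A seven-brane at fixed $u$ wraps the total space of $\mathcal O(-2)\to\mathbb P^1$, inside which $\Sigma_2$ is rigid. There $\chi$ is anti-self-dual. It integrates to $1$ over the $w$-plane and to $-2$ over $\Sigma_2$, so it is Poincaré dual to $\Sigma_2$.

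The simplest bound state has $n$ D7 branes at the centre of the disc $|u|\le1$:

$$\varpi=1,\qquad \tau=\frac i{g_s}+\frac n{2\pi i}\log u,\qquad \nu=m\Big(\tau-\frac i{g_s}\Big),\qquad B_2=m\Big(1-\frac1{g_s\,{\rm Im}\,\tau}\Big)\chi .\tag{2.11}$$

As in [1], $B_2$ involves the inverse of a logarithmic harmonic function. The five-brane Page current is

$$F_3-d(C_0B_2)=-d({\rm Re}\,\nu)\wedge\chi .$$

Its integral over a circle around the stack, times the $w$-plane, is $-mn$. So, up to orientation, each D7 brane carries $m$ D5 branes wrapped on $\Sigma_2$. The gauge-invariant worldvolume flux $(\nu_2-m)\chi$ tends to zero at the core, consistent with the absence of a delta-function source in (2.2).

### 2.2 Closing up the geometry

The function ${\rm Im}\,\tau$ in (2.11) eventually turns negative. To avoid this we take $\Sigma_1=\mathbb P^1$, and read off $\tau$ and $\varpi$ from the periods of $dX/Y$ on a rational elliptic surface

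$$S:\quad Y^2=X^3+f(u)X+g(u),\qquad \deg f\le4,\quad \deg g\le6 .\tag{2.12}$$

The twelve seven-branes lie at the zeros of $\mathcal D=4f^3+27g^2$. Let $O$ denote the zero section. Our main result is the following.

> Suppose that all singular fibres of $S$ are of type $I_n$, $II$, $III$ or $IV$. Let $P\ne O$ be a section that avoids the singular points of the Weierstrass fibres, and let $a_1,a_2>0$. Then (a), (b) and (c) have a solution on the total space of $\mathcal O(-1,-2)\to\mathbb P^1\times\mathbb P^1$, given by (2.4), (2.7), (2.10) and (2.17), with $\varpi\nu=\int_O^PdX/Y$. It is complete, and smooth away from the seven-branes. The warp factor is positive and bounded. The solution is asymptotically $AdS_5$, with D3 charge $N=2+2\,P\cdot O$.

We prove this in the rest of the section, starting with the metric. Choose the coordinate $u$ so that the fibre at infinity is smooth and $P\neq O$ there.

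The function $A$ is the area of the elliptic fibre, so it is single-valued. It is also the stringy cosmic string factor, $A\propto{\rm Im}\,\tau\,|\eta|^4|\mathcal D|^{-1/6}$ [15]. At infinity $A\sim|u|^{-2}$. Near a singular fibre, placed at $u=0$, it behaves as follows:

| fibre | $I_n$ | $II$ | $III$ | $IV$ |
|---|---|---|---|---|
| $A\sim$ | $\log(1/\lvert u\rvert)$ | $\lvert u\rvert^{-1/3}$ | $\lvert u\rvert^{-1/2}$ | $\lvert u\rvert^{-2/3}$ |

Write $\varphi_1=\log(1+|u|^2)-s$. The first equation in (2.3) becomes an equation on the round unit sphere,

$$1-\Delta_0s=\mathcal K\,e^{s},\qquad \mathcal K=\tfrac12(1+|u|^2)A .\tag{2.13}$$

The function $\mathcal K$ is bounded below by a positive constant and is smooth away from the branes. By the table, it lies in $L^p$ for every $p<3$.

On functions of mean zero, consider

$$I[s]=\tfrac12\int|\nabla s|^2-4\pi\log\int\mathcal Ke^s .$$

Moser's inequality [16] states that $\log\int e^s\le\frac1{16\pi}\int|\nabla s|^2+{\rm const}$ for such functions. Fix $2<p<3$, with conjugate exponent $q<2$. Hölder's inequality, followed by Moser's inequality for $qs$, gives

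$$I[s]\ \ge\ \Big(\frac12-\frac q4\Big)\int|\nabla s|^2-{\rm const}.$$

So $I$ is coercive. The map $s\mapsto e^s$ is compact from $H^1$ to $L^q$, so $I$ attains its minimum. After adding a constant, the minimizer solves (2.13). The right side of (2.13) then lies in $L^{p'}$ for some $p'>2$. Hence $s$ is $C^1$ everywhere and smooth away from the branes.

We have found a metric on $\Sigma_1$ of area $2\pi$. Near each brane it is the cosmic string metric times a positive $C^1$ function, so there are no additional sources. It is a twisted Kähler–Einstein metric in the sense of [17]. Our hypothesis on the fibres is Miranda's stability condition, whose relation to K-stability of the base is known [18].

At $u=\infty$ the regular fibre coordinate is $uw$, and at $v=\infty$ it is $v^2w$. This identifies the threefold as $\mathcal O(-1,-2)$. Since $\varpi\sim1/u$, the form $\Omega=\varpi\,du\wedge dv\wedge dw$ is regular and non-zero in every chart. Finally $U\to2\rho/3$ at large $\rho$, so $\rho=\infty$ lies at infinite distance. Condition (a) thus holds globally, with a complete metric.

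### 2.3 Fluxes from sections

Take $\nu=\varpi^{-1}\int_O^PdX/Y$. It is holomorphic away from the branes and is defined modulo $\mathbb Z+\tau\mathbb Z$. Under a change of period basis, $(\nu_1,\nu_2)$ transforms as a doublet, and $G_3$ acquires the required modular weight $-1$.

The periods of $\chi$ on $\Sigma_1$ and $\Sigma_2$ are $-1$ and $-2$. Integer shifts of $\nu_1,\nu_2$ are therefore large gauge transformations. So (2.7) defines global, quantized fluxes obeying (b).¹

Near a singular fibre, $P$ lies in the smooth part of the Weierstrass curve. It therefore has a logarithm $\zeta(u)=\int_O^PdX/Y$ that is holomorphic across that fibre. At an $I_n$ fibre, in the frame where it consists of D7 branes, a general branch of $\nu$ is

$$\nu=\zeta/\varpi+m\tau+m',\qquad m,m'\in\mathbb Z .$$

This has the same monodromy as (2.11). Each seven-brane in the stack thus carries $m$ five-branes of its own $(p,q)$ type.

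A large gauge transformation can remove the charge of any one stack, but not of all of them. If every charge vanished, $\varpi\nu$ would be single-valued and holomorphic on the $u$-plane and would vanish at infinity. That forces $P=O$.

For the warp factor we need to control $\beta$ at the branes. Let $e_P(u)$ be a polynomial of degree $P\cdot O$ whose zeros are the intersections of $P$ with $O$. Define

$$\Phi=\pi\frac{({\rm Im}\,\nu)^2}{{\rm Im}\,\tau}-\log\Big|\frac{\vartheta_1(\nu,\tau)}{\eta(\tau)}\Big|+\log|e_P|+\frac1{12}\log|\mathcal D|-\frac N4\,\varphi_1,\qquad N\equiv2+2\,P\cdot O .\tag{2.14}$$

The first two terms form the Néron function, which is invariant under lattice shifts and $SL(2,\mathbb Z)$. So $\Phi$ is single-valued. It is also bounded, as we now check, using the branch $\nu=\zeta/\varpi$ at the singular fibres.

- Where $P$ meets $O$ on a smooth fibre, the zero of $\vartheta_1$ cancels that of $e_P$.
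- At an $I_n$ fibre, $\nu$ is holomorphic and ${\rm Im}\,\tau\to\infty$, so the first term tends to zero. Also $|\vartheta_1/\eta|\sim|\mathcal D|^{1/12}|\sin\pi\nu|$, so the logarithms cancel.
- At the other singular fibres, $\tau$ stays finite and $|\varpi|\sim|\mathcal D|^{-1/12}$. Then $\nu\to0$ and $|\vartheta_1/\eta|\sim|\mathcal D|^{1/12}|\zeta|$, and the logarithms again cancel.
- At infinity the coefficient of $\log|u|$ is $P\cdot O+1-N/2=0$.

Away from these finitely many points, (2.8) gives $i\partial\bar\partial\Phi=\pi\beta-\frac N4\omega_1$. A bounded function that is subharmonic on a punctured disc extends subharmonically, with no mass at the puncture. Applying this to $\Phi+\frac N4\varphi_1$ in each chart shows that the identity holds on the whole sphere. Therefore

$$\int_{\Sigma_1}\beta=\frac N2,\qquad \sigma=\bar\sigma+\frac1{2\pi}\Delta_1\Phi,\qquad \bar\sigma=\frac N{4\pi}.\tag{2.15}$$

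The integer $N$ is the height $\langle P,P\rangle$ of the section [19]. The first equation in (2.15) agrees with the general height formula of [20].

¹ The F-theory fourfold is the total space of the canonical bundle of $S\times\mathbb P^1$. Its second Chern class is $12[{\rm pt}_S]-2[{\rm fibre}_S][{\rm pt}_{\mathbb P^1}]$. This is even, so the half-integer shift of [21] is absent.

### 2.4 The warp factor

If $\sigma$ is replaced by its average $\bar\sigma$, then (2.9) has the solution

$$h_0(\rho)=\frac N{16\pi^3}\int_\rho^\infty\frac{d\rho'}{W(\rho')}\Big(1-\frac{a_2^2}{(a_2+\rho')^2}\Big).\tag{2.16}$$

This is positive, finite at the bolt, and of order $\rho^{-2}$ at infinity.

The true source is unbounded at the branes. However, $\mathcal L$ and $\Delta_1$ act on different variables, so (2.9) can be solved with their heat semigroups:

$$h(\rho,u)=c\int_0^\infty dt\;s_t(\rho)\,\sigma_t(u),\qquad s_t=e^{t\mathcal L}R_2^{-4},\qquad \sigma_t=e^{t\Delta_1}\sigma .\tag{2.17}$$

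Here $\mathcal L$ is the radial part of a smooth elliptic operator on the plane, and we use its minimal heat semigroup. The operator $\Delta_1$ is defined by its Dirichlet form. Both semigroups preserve positivity. We need three estimates.

**(i)** Since $W$ is cubic, $\mathcal LR_2^{-4}\le\Lambda R_2^{-4}$ for some constant $\Lambda\geq0$. By comparison, $0<s_t\le e^{\Lambda t}R_2^{-4}$. Moreover

$$c\,\bar\sigma\int_0^\infty s_t\,dt=h_0 .$$

Indeed, the left side is the minimal positive solution of the radial equation, so it is at most $h_0$. The difference is a bounded solution of the homogeneous equation, hence a constant. That constant vanishes because $h_0\to0$ at infinity.

**(ii)** The Dirichlet form on $\Sigma_1$ is conformally invariant, and $\omega_1$ has an $L^2$ density that is bounded below. By Hölder's inequality, $H^1$ therefore embeds compactly in $L^r(\omega_1)$ for every finite $r$. It follows that $-\Delta_1$ has a gap $\lambda>0$ above the constants, and that $e^{\Delta_1}$ maps $L^1$ boundedly to $L^\infty$ [22, sec. 2.4]. Thus

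$$|\sigma_t-\bar\sigma|\le Ce^{-\lambda t}\qquad\text{for }t\ge1 .$$

**(iii)** By (2.15),

$$\int_0^1\sigma_t\,dt=\bar\sigma+\frac1{2\pi}\big(e^{\Delta_1}\Phi-\Phi\big),$$

which is bounded because $\Phi$ is bounded.

Now split the integral (2.17) at $t=1$ and at $t=T>1$. On $[0,1]$ use (i) and (iii). On the other two ranges use (i) and (ii). This gives, uniformly in $u$,

$$|h-h_0|\le C_T\,R_2^{-4}+C'e^{-\lambda T}h_0 ,\tag{2.18}$$

with $C'$ independent of $T$. So the integral converges and $h$ is bounded. Since $R_2^{-4}/h_0\to0$ and $T$ is arbitrary, $h/h_0\to1$ uniformly as $\rho\to\infty$.

For large $T$, estimate (ii) also gives $h\ge\frac12c\,\bar\sigma\int_T^\infty s_t\,dt$. The right side is a positive continuous function of $\rho$. Altogether, for some constant $C''$,

$$h_0/C''\le h\le C''h_0\tag{2.19}$$

everywhere, including arbitrarily close to the seven-branes.

Finally, $(\mathcal L+\Delta_1)(s_t\sigma_t)=\partial_t(s_t\sigma_t)$. On integrating over $t$, the boundary term at infinity vanishes by (i) and (ii). The term at $t=0$ reproduces (2.9) in the sense of distributions, with no extra sources. By elliptic regularity, $h$ is smooth away from the seven-branes. This establishes (c).

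### 2.5 Charges and asymptotics

The D3 charge is the integral of the right side of (2.2):

$$c\int_{\Sigma_1}\beta\;\cdot\;2\pi\cdot4\pi\int_0^\infty\frac{d\rho}{R_2^3}=2\int_{\Sigma_1}\beta=N .$$

For the asymptotics, put $\rho=r^2/6$. At large $r$,

$$ds_6^2\to dr^2+r^2\Big(\tfrac19Dz^2+\tfrac16ds_1^2+\tfrac16ds_2^2\Big),\qquad h\to\frac{27N}{16\pi^3r^4}.\tag{2.20}$$

The ten-dimensional metric therefore approaches $AdS_5\times Y_5$, a background of the class described in [9, 10]. This completes the proof of the statement in sec. 2.2.

As a check, $Y_5$ has volume $4\pi^3/27$, so (2.20) agrees with the standard relation $h=N/(4\,{\rm Vol}(Y_5)\,r^4)$.

For twelve distinct seven-branes every section is allowed, and the sections form the $E_8$ lattice [19]. Each non-zero lattice vector then gives a family of solutions, with $N$ equal to its norm. An example is

$$Y^2=X^3+u^4X+1,\qquad P=(0,1).$$

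Its seven-branes lie at the roots of $4u^{12}+27$, and the section $\ell P$ has $N=2\ell^2$.

Under $P\to\ell P$ we have $G_3\to\ell G_3$ and $h\to\ell^2h$. At any fixed point off the seven-branes, the ten-dimensional curvature and the flux density both fall as $1/\ell$. Large $\ell$ is therefore the regime where supergravity applies. The D3 charge induced by curvature, which we have neglected, is of order one.

The bound on $h$ also gives a mass gap. Spin-two modes obey $-\Delta_6\psi=m_{KK}^2\,h\,\psi$ [23]. Let $\mathcal I(\rho)=\int_\rho^\infty d\rho'/W$. Expanding the inequality $\int W\,|\partial_\rho\psi+\psi/(2W\mathcal I)|^2d\rho\ge0$ and integrating by parts gives

$$\int W|\partial_\rho\psi|^2d\rho\ge\int\frac{|\psi|^2}{4W\mathcal I^2}\,d\rho ,\qquad\text{so}\qquad m_{KK}^2\ \ge\ \inf\frac1{4R_1R_2W\mathcal I^2h}\ >\ 0 .\tag{2.21}$$

The infimum is positive because, by (2.19), the expression diverges both as $\rho\to0$ and as $\rho\to\infty$.

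## 3. Dipole deformations of the bound states

A dipole deformation is a TsT transformation with one leg along the wrapped cycle or its fibration and the other transverse to the five-branes [24, 25]. It singles out the NS two-form, so we apply it in a region that contains only D7 branes.

Let $K_i=\partial/\partial\phi^i$, $i=1,2$, be commuting symmetries of the NS fields and of the RR field strengths. Write the string-frame metric as $ds_\perp^2+M_{ij}D\phi^iD\phi^j$, and put $b_i=\iota_{K_i}B_2$. In our solutions $B_2(K_1,K_2)=0$, because away from the bolt $\chi$ is the exterior derivative of an invariant one-form.

The transformation acts on $E=g+B_2$ by $E'^{-1}=E^{-1}+\gamma K_1\wedge K_2$. This is a rank-two change, so only a $2\times2$ matrix needs to be inverted. The result is the standard TsT map [26], which in our notation reads

$$\begin{aligned}
ds'^2&=ds_\perp^2+\mathcal G\,M_{ij}D'\phi^iD'\phi^j,\qquad e^{2\phi'_{\rm dil}}=\mathcal G\,e^{2\phi_{\rm dil}},\\
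B_2'&=B_2+\gamma\,b_1\wedge b_2-\gamma\,\mathcal G\det M\;D'\phi^1\wedge D'\phi^2,\\
e^{-B_2'}\wedge\mathcal F'&=(1-\gamma\,\iota_{K_1}\iota_{K_2})\big(e^{-B_2}\wedge\mathcal F\big).
\end{aligned}\tag{3.1}$$

Here

$$\mathcal G=\frac1{1+\gamma^2\det M},\qquad D'\phi^1=D\phi^1-\gamma b_2,\qquad D'\phi^2=D\phi^2+\gamma b_1,$$

and $\mathcal F$ is the sum of the RR field strengths, obeying $d\mathcal F=H_3\wedge\mathcal F$.

Since $\det M\ge0$, the new solution is smooth wherever the old one is, for every $\gamma$. It is supersymmetric if the $K_i$ preserve the Killing spinor [25]. For our backgrounds this holds whenever they preserve $J$ and $\Omega$.

### 3.1 The deformation along the two-cycle

We use the localized stack (2.11). A rotationally symmetric solution of (2.3) on the disc is given by the integral equation

$$\varphi_1(r)=2\int_0^r\frac{dr'}{r'}\int_0^{r'}dr''\,r''\,{\rm Im}\,\tau(r'')\,e^{-\varphi_1(r'')},\qquad r=|u| .$$

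Picard iteration converges, because ${\rm Im}\,\tau$ is only logarithmic and $e^{-\varphi}$ is Lipschitz for $\varphi\ge0$.

The warp factor is (2.17), with Neumann conditions at $|u|=1$. The estimates of sec. 2.4 apply with the bounded function $\Phi=\pi m^2/(g_s^2\,{\rm Im}\,\tau)-\pi\bar\sigma\varphi_1$, where $\bar\sigma$ is now the average of $\sigma$ over the disc.

Write $\theta_1=\arg u$ and $v=\tan(\theta_2/2)\,e^{iy}$, and choose

$$K_1=\partial_{\theta_1}-\partial_z,\qquad K_2=\partial_y-\partial_z .$$

Both vectors preserve $\Omega=du\wedge dv\wedge dw$. Hence (3.1) is an exact $\mathcal N=1$ solution. It is the counterpart of the first deformation of [1], on a true two-sphere and with localized D7 branes.

On the bolt $\partial_z$ vanishes, and we find

$$\gamma^2\det M=\mu^2\sin^2\theta_2,\qquad \mu^2=\gamma^2a_1a_2\,h\,|u|^2e^{-\varphi_1},\qquad b_2=\frac{\nu_2}{2\pi}\sin\theta_2\,d\theta_2 .$$

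The $B$-field of the bound state mixes $\theta_1$ with $\theta_2$. The two-cycle at given $|u|$ therefore becomes the tilted sphere on which $D'\phi^1=0$, namely

$$\theta_1={\rm const}-\frac{\gamma\nu_2}{2\pi}\cos\theta_2 .$$

Its induced string-frame metric is $(h/{\rm Im}\,\tau)^{1/2}a_2\,(d\theta_2^2+\mathcal G\sin^2\theta_2\,dy^2)$. The ratio of volumes is then

$$\frac{V_{\rm final}}{V_{\rm initial}}=\frac12\int_0^\pi\frac{\sin\theta_2\,d\theta_2}{\sqrt{1+\mu^2\sin^2\theta_2}}=\frac{\arctan\mu}{\mu}.\tag{3.2}$$

For $u\ne0$ this decreases monotonically from one to zero as $|\gamma|$ grows. On the stack itself $\mu=0$, so the cycle there keeps its volume. In [1] the shrinking under this deformation was argued only for small deformations. We draw no conclusion about Kaluza–Klein masses from (3.2); see [27] for the subtleties involved.

### 3.2 The deformation along the fibre

The second deformation of [1] uses $K_1=\partial_z$ and $K_2=\partial_{\theta_1}$. For $\kappa=1$ these vectors rotate $\Omega$. We therefore return to the toroidal geometry $\kappa=0$, with $v=\theta_2+iy$.

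Keep $\tau$ and $\nu$ as in (2.11), but take $\varpi=1/u$. Then $\Sigma_1$ is a cylinder on which ${\rm Im}\,\tau$ is linear, as in the delocalized limit of [1]. The form $\Omega=d\log u\wedge dv\wedge d\log w$ is invariant under both vectors, so supersymmetry is preserved.

On a bounded range of $\rho$ and $\log|u|$ we solve (2.9) with positive constant boundary values. The solution is invariant, and positive by the maximum principle.

Write $Dz=dz+f_1\,d\theta_1+f_2\,dy$. The forms $b_i$ vanish along a patch of the two-cycle at fixed $(\rho,u,z)$. By (3.1), the induced metric there is

$$\Big(\frac h{{\rm Im}\,\tau}\Big)^{1/2}\Big(R_2\,ds_2^2+\frac{U f_2^2\,dy^2}{1+\gamma^2hUR_1}\Big).\tag{3.3}$$

Only the fibration term changes, and it decreases with $|\gamma|$. This reproduces the structure found in [1], now with a fibration of non-zero curvature and with the flux backreaction included in $h$.

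## 4. Summary and discussion

We set out to replace the local bound-state metric of [1] by a global solution. The result is:

- A complete $\mathcal N=1$ background with localized seven-branes and bound five-branes, given by (2.4), (2.7), (2.10) and (2.17).

The only nonlinear partial differential equation involved is (2.13). We proved that it has a solution, but we do not have that solution in closed form. The five-brane charges are set by a section of the elliptic surface, and they lead to:

- A bounded warp factor, a D3 charge equal to the height of the section, and a gap (2.21) in the spin-two spectrum.

Near a stack of D7 branes we also obtained:

- Supersymmetric dipole deformations for all $\gamma$, with the exact two-cycle volume (3.2).

Some questions remain. The dipole deformations are still local, because the monodromy of a generic surface (2.12) preserves no choice of NS two-form. We have not identified the dual gauge theory, so the gap should not be read as a proof of confinement. The limit $a_1\to0$ leaves a single $\mathbb P^1$ that is rigid in the whole threefold. All the seven-branes meet on it and $h_0$ diverges logarithmically there, so this limit lies outside supergravity. Finally, we have not addressed the heterotic geometry of [1].
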